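\documentclass{article}

\usepackage{amssymb,amsthm,amscd,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tN}{\widetilde{NS}}
\newcommand{\FM}{{\rm FM}}
\newcommand{\id}{{\rm id}}
\newcommand{\dv}{{\rm div}}

\begin{document}
\title{A Short Proof of the Correspondence between Fourier-Mukai Partners of a $K3$ Surface and Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma proved that the Fourier-Mukai partners of a projective $K3$ surface correspond
bijectively to the standard $0$-dimensional cusps of its K\"ahler moduli.
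We prove this by following one vector, the class of a point.
The argument does not invoke the derived Torelli theorem, the surjectivity of the
period map, or the classification of unimodular lattices.
It applies also to twisted partners and arbitrary $0$-dimensional cusps.
\end{abstract}

\section{Introduction}

The derived Torelli theorem of Mukai (\cite{Mu}) and Orlov (\cite{Or}) says that the
derived category of a projective $K3$ surface $S$ determines, and is determined by,
the Hodge structure on its Mukai lattice.
Hosono-Lian-Oguiso-Yau (\cite{HLOY}) used it to count the set $\FM(S)$ of isomorphism
classes of Fourier-Mukai (FM) partners of $S$.
Ma (\cite{Ma1}) then located this set in the boundary of a modular variety
$\Gamma_S^+\backslash\Omega^+_{\tN(S)}$, the K\"ahler moduli of $S$.
The standard $0$-dimensional cusps of this variety are the $\Gamma_S^+$-orbits in the set
$I^1(\tN(S))$ of isotropic vectors of divisibility one.
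The aim of this paper is a simpler proof of Ma's theorem.

\begin{theorem}[Theorem \ref{main1}]\label{intro1}
There is a bijection
\[
\mu_0:\FM(S)\longrightarrow \Gamma_S^+\backslash I^1(\tN(S)).
\]
Hence $S$ has as many FM-partners as $\Gamma_S^+\backslash\Omega^+_{\tN(S)}$
has standard $0$-dimensional cusps.
\end{theorem}

The second theorem of \cite{Ma1} compares cusps of divisibility $d$ with the set
$\FM^d(S)$ of twisted partners of order $d$, and identifies certain quotients of
these two sets (defined in Sect.\ref{sec:tw}).
Our argument gives it in the stronger form which Ma obtained later in \cite{Ma2}.

\begin{theorem}[Theorems \ref{twisted} and \ref{main2}]\label{intro2}
For each $d\geq 1$ there is a commutative diagram
\[
\begin{CD}
\Gamma_S^+\backslash I^d(\tN(S)) @>\nu_0>> \FM^d(S)\\
@VpVV @VV\pi V\\
r(\Gamma_S^+)\backslash I^d(A_{\tN(S)}) @>>\xi_0> \mathcal{FM}^d(S)
\end{CD}
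\]
in which both $\nu_0$ and $\xi_0$ are bijective.
\end{theorem}

The proof of Theorem \ref{intro1} in \cite{Ma1}, which is also the one recalled by
Hartmann (\cite{Ha}, Section 3), passes through a third set, that of embeddings of the
hyperbolic plane in $\tN(S)$.
A $K3$ surface is built from each embedding by the classification of unimodular
lattices and the surjectivity of the period map, and is recognized as a partner by the
derived Torelli theorem. Embeddings are then compared with cusps.
For $d>1$, the proofs in \cite{Ma1} and \cite{Ma2} enlarge the algebraic and the
transcendental lattices, glue them to a new unimodular lattice, and check that the
resulting twisted surface is independent of the choices.

All these steps can be omitted. We send a partner to the orbit of the class of its points.
This map is injective by the classical Torelli theorem. It is surjective because every
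orbit contains a vector of positive rank, and so has a moduli space of sheaves.
The three theorems we quote for this (Sect.\ref{sec:quoted}) are deep, but they are
the ingredients of Orlov's proof of the derived Torelli theorem, so the earlier proofs
rest on them too. The derived Torelli theorem itself becomes a consequence.
For $d>1$ we need only two further computations with a B-field to get $\nu_0$.
The arithmetic of lattices enters once, for the injectivity of $\xi_0$.

The individual ideas are not new. Passing to positive rank and taking a moduli space
is Orlov's method in \cite{Or}. Our point is that this method, applied to an arbitrary
isotropic vector, proves the theorem on cusps outright.
The description of $H^2$ as $l^\perp/\Z l$ is Mukai's.
Ma (\cite{Ma2}, Section 3) and Hartmann (\cite{Ha}) both relate a cusp to the class of
a point and to a moduli space, after the surface has been constructed from its period.
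Lemma \ref{pointed} adapts the first two steps of the proof in \cite{HS2}.

Sect.\ref{sec:pre} fixes the definitions and states the quoted theorems.
Theorem \ref{intro1} is proved in Sect.\ref{sec:std}, and Theorem \ref{intro2} in
Sect.\ref{sec:tw}.
Sect.\ref{sec:rem}, which is not needed for these proofs, shows how to replace the
moduli spaces by the theorems quoted in \cite{Ma1}.

\begin{notation}
For an even lattice $L$ we put $A_L=L^\vee/L$ and write $r:O(L)\to O(A_L)$ for the
natural map. The divisibility $\dv(l)>0$ of a non-zero $l\in L$ is defined by
$(l,L)=\dv(l)\Z$, and $I^d(L)$ is the set of primitive isotropic vectors of
divisibility $d$.
Unless we say otherwise, $K3$ surfaces are projective over $\C$.
Equivalences are exact and $\C$-linear.
For a $K3$ surface $X$, we write $NS(X)$ and $T(X)$ for the N\'eron-Severi and
transcendental lattices, and $\sigma_X$ for a generator of $H^{2,0}(X)$, the period.
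A Hodge isometry is an isometry matching the lines spanned by the periods.
\end{notation}

\section{Preliminaries on Mukai lattices}\label{sec:pre}

\subsection{The K\"ahler moduli and its cusps}

The Mukai lattice $\tH(X)$ of a $K3$ surface $X$ is $(H^0\oplus H^2\oplus H^4)(X,\Z)$
with the even unimodular pairing
\[
\bigl((a,b,c),(a',b',c')\bigr)=(b,b')-ac'-a'c
\]
and the period $\sigma_X$. We call $a$ the \emph{rank} of $(a,b,c)$.
The Mukai vector of a skyscraper sheaf is $v_0=(0,0,1)$, and
\begin{equation}\label{H2}
v_0^\perp/\Z v_0=H^2(X,\Z)
\end{equation}
as lattices with period. For $B\in H^2(X,\C)$ we denote by $e^B$ both the class
$(1,B,\frac12(B,B))$ and multiplication by it, which is an isometry of $\tH(X)_\C$.

The vectors orthogonal to the period form the lattice $\tN(X)=\Z\oplus NS(X)\oplus\Z$,
of signature $(2,{\rm rk}\,NS(X))$. Let $\Omega_{\tN(X)}$ be the set of lines
$\C z\subset\tN(X)_\C$ with $(z,z)=0$ and $(z,\bar z)>0$.
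These are the lines spanned by $e^{x+iy}$ with $x,y\in NS(X)_\R$ and $(y,y)>0$.
Of the two connected components, $\Omega^+_{\tN(X)}$ is the one where $y$ lies in the
positive cone, that is, on the side of the ample classes.
A Hodge isometry of Mukai lattices is \emph{oriented} if it respects these components.
The Hodge isometry
\[
\delta(a,b,c)=(a,-b,c)
\]
fixes $v_0$ and exchanges the two components.

We fix a $K3$ surface $S$ and abbreviate $H=\tH(S)$, $N=\tN(S)$, $T=T(S)$.
As $H$ is unimodular, it projects onto $N^\vee$ and onto $T^\vee$.
Thus there is an isomorphism $\lambda:A_N\to A_T$ with
\begin{equation}\label{glue}
H=\{\,n+t\in N^\vee\oplus T^\vee \mid \lambda[n]=[t]\,\}.
\end{equation}
The group $\Gamma_S$ of \cite{Ma1} consists of those $\gamma\in O(N)$ for which
$\lambda\circ r(\gamma)=r(g)\circ\lambda$ for some Hodge isometry $g$ of $T$.
By \eqref{glue}, this equation says that $\gamma\oplus g$ preserves $H$.
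So the subgroup $\Gamma_S^+\subset\Gamma_S$ preserving $\Omega_N^+$ is
\begin{equation}\label{Gamma}
\Gamma_S^+=\{\,\gamma|_N \mid \gamma \text{ is an oriented Hodge isometry of } H\,\}.
\end{equation}
The $0$-dimensional cusps of the Baily-Borel compactification (\cite{BB}) of
$\Gamma_S^+\backslash\Omega_N^+$ are the orbits of primitive isotropic sublattices
$\Z l\subset N$. Since $-\id\in\Gamma_S^+$, those with $\dv(l)=d$ form the set
$\Gamma_S^+\backslash I^d(N)$. They are called \emph{standard} when $d=1$.

\subsection{Three classical theorems}\label{sec:quoted}

\begin{theorem}[\cite{PSS}; see \cite{Hu2}, Chapters 7 and 8]\label{Torelli}
If there is a Hodge isometry $g:H^2(X,\Z)\to H^2(X',\Z)$, then $X\simeq X'$.
If $g$ respects the positive cones, the isomorphism can be chosen to induce $g$
on $T(X)$.
\end{theorem}

The second sentence is the usual strong Torelli theorem, applied after composing $g$
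with reflections in $(-2)$-classes of $NS(X')$. These act trivially on $T(X')$.
We need it only in Sect.\ref{sec:tw}.

\begin{theorem}[\cite{Mu}, \cite{Or}; see \cite{Hu1}, Section 10.2]\label{action}
An equivalence $D^b(X)\to D^b(S)$ induces a Hodge isometry $\tH(X)\to H$ which is
compatible with Mukai vectors.
\end{theorem}

\begin{theorem}[\cite{Mu}, \cite{Or}; see \cite{Hu1}, Section 10.3, and \cite{Hu2}, Chapter 10]\label{moduli}
Let $l\in I^1(N)$ have positive rank. For a general polarization, the moduli space $M$
of stable sheaves on $S$ with Mukai vector $l$ is a $K3$ surface.
There is a universal sheaf on $M\times S$, and it defines an equivalence
$D^b(M)\to D^b(S)$.
\end{theorem}

\section{FM-partners and the $0$-dimensional cusps}

\subsection{Standard cusps and untwisted partners}\label{sec:std}

\begin{lemma}\label{rank}
The $\Gamma_S^+$-orbit of a non-zero vector of $N$ contains a vector of positive rank.
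\end{lemma}

\begin{proof}
The group $\Gamma_S^+$ contains $-\id$ and $e^D$ for $D\in NS(S)$.
It also contains $(a,b,c)\mapsto(-c,b,-a)$, a Hodge isometry which fixes $e^{iy}$ when
$(y,y)=2$. This settles the case of a vector $(a,b,c)$ with $a\neq0$ or $c\neq0$.
For a vector $(0,b,0)$, choose $D$ with $(b,D)\neq0$ and first pass to
$e^D(0,b,0)=(0,b,(b,D))$.
\end{proof}

A \emph{marking} of a $K3$ surface $X$ is an oriented Hodge isometry
$\varphi:\tH(X)\to H$. Since $v_0\in I^1(\tN(X))$, we have $\varphi(v_0)\in I^1(N)$.

\begin{theorem}\label{main1}
Every FM-partner $X$ of $S$ has a marking $\varphi$, and
\[
\mu_0:\FM(S)\longrightarrow\Gamma_S^+\backslash I^1(N),\qquad X\longmapsto[\varphi(v_0)],
\]
is a well-defined bijection.
\end{theorem}

\begin{proof}
Theorem \ref{action} gives a Hodge isometry $\varphi:\tH(X)\to H$.
One of $\varphi$ and $\varphi\circ\delta$ is a marking, and the two agree on $v_0$.

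Let $\varphi,\varphi'$ be markings of partners $X,X'$.
By \eqref{Gamma}, $[\varphi(v_0)]=[\varphi'(v_0)]$ means that
$\gamma\varphi(v_0)=\varphi'(v_0)$ for an oriented Hodge isometry $\gamma$ of $H$.
Putting $\psi=\varphi'^{-1}\gamma\varphi$, we see that this holds if and only if there
is an oriented Hodge isometry $\psi:\tH(X)\to\tH(X')$ with $\psi(v_0)=v_0$.
An isomorphism $X\simeq X'$ provides such a $\psi$.
Conversely, such a $\psi$ induces a Hodge isometry $H^2(X,\Z)\to H^2(X',\Z)$ by
\eqref{H2}, so $X\simeq X'$ by Theorem \ref{Torelli}.
Thus $\mu_0$ is well-defined and injective.

By Lemma \ref{rank}, any orbit in $I^1(N)$ contains a vector $l$ of positive rank.
The equivalence $D^b(M)\to D^b(S)$ of Theorem \ref{moduli} takes a skyscraper sheaf to a
sheaf with Mukai vector $l$. Hence $M$ is a partner with a marking which sends $v_0$ to $l$,
and $\mu_0(M)=[l]$.
\end{proof}

This proves Theorem \ref{intro1}. By \eqref{H2}, the partner attached to $[l]$ has
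second cohomology $(l^\perp\cap H)/\Z l$. That is Hodge isometric to the orthogonal
complement in $H$ of any hyperbolic plane in $N$ containing $l$, so $\mu_0$ is the map
of \cite{Ma1}.

\subsection{General cusps and twisted partners}\label{sec:tw}

A twisted $K3$ surface is a pair $(X,\alpha)$ with $\alpha$ in the Brauer group
\[
{\rm Br}(X)=H^2(X,\Q)/\bigl(H^2(X,\Z)+NS(X)_\Q\bigr)={\rm Hom}(T(X),\Q/\Z),
\]
which we write additively. Let $\FM^d(S)$ be the set of isomorphism classes of those
with $D^b(X,\alpha)\simeq D^b(S)$ and ${\rm ord}(\alpha)=d$.

Let $B\in H^2(X,\Q)$ be a lift of $\alpha$, so that $\alpha(\tau)\equiv(B,\tau)$ for
$\tau\in T(X)$. Following \cite{HS1}, let $\tH(X,B)$ be the lattice $\tH(X)$ with the period
\[
e^B\sigma_X=(0,\sigma_X,(B,\sigma_X)),
\]
and let $\tN(X,B)$ be the sublattice orthogonal to it.
We have $\tN(X,B)_\Q=e^B\tN(X)_\Q$, and we use the component
$e^B\Omega^+_{\tN(X)}$ to define oriented Hodge isometries.
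The map $\delta$ is now a non-oriented Hodge isometry $\tH(X,-B)\to\tH(X,B)$ fixing $v_0$.
Theorems \ref{action} and \ref{moduli} have the following twisted forms.

\begin{theorem}\label{twquoted}
{\rm (1) (\cite{CS}; \cite{HS1}, Section 4)}
An equivalence $D^b(X,\alpha)\to D^b(S)$ induces a Hodge isometry $\tH(X,B)\to H$,
which sends $v_0$ to the Mukai vector of the image of a skyscraper sheaf.

{\rm (2) (\cite{Mu}; \cite{Ca}, Theorem 1.2; see also \cite{HS2}, Theorem 0.2)}
Let $l\in N$ be primitive, isotropic and of positive rank. For a general polarization,
the moduli space $M$ of stable sheaves on $S$ with Mukai vector $l$ is a $K3$ surface,
and a twisted universal sheaf defines an equivalence $D^b(M,\alpha)\to D^b(S)$ for some
$\alpha\in{\rm Br}(M)$.
\end{theorem}

The next lemma is known (see \cite{Ma2}, Section 2.2), and has a direct proof.

\begin{lemma}\label{order}
The divisibility of $v_0$ in $\tN(X,B)$ is ${\rm ord}(\alpha)$.
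\end{lemma}

\begin{proof}
An integral vector $(a,b,c)$ is orthogonal to $e^B\sigma_X$ exactly when
$b-aB\in NS(X)_\Q$. So an integer $a$ is the rank of a vector of $\tN(X,B)$ if and only
if $a\alpha=0$. Finally, $((a,b,c),v_0)=-a$.
\end{proof}

\begin{lemma}\label{pointed}
Let $B,B'$ be lifts of $\alpha\in{\rm Br}(X)$, $\alpha'\in{\rm Br}(X')$.
Then $(X,\alpha)\simeq(X',\alpha')$ if and only if there is an oriented Hodge isometry
$\psi:\tH(X,B)\to\tH(X',B')$ with $\psi(v_0)=v_0$.
\end{lemma}

\begin{proof}
If the twisted surfaces are isomorphic, identify them. Then $B'-B-b\in NS(X)_\Q$ for
some $b\in H^2(X,\Z)$, and we take $\psi=e^b$.

Conversely, let $\psi$ be given. It preserves ranks, because it fixes $v_0$.
The isotropic vector $\psi(1,0,0)$ therefore equals $e^b$ for some $b\in H^2(X',\Z)$.
Since $e^{-b}\psi$ fixes both $(1,0,0)$ and $v_0$, it is given by an isometry
$g:H^2(X,\Z)\to H^2(X',\Z)$. For an ample class $y$ on $X$ we get
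\[
\psi(e^B\sigma_X)=e^{b+gB}g(\sigma_X),\qquad \psi(e^{B+iy})=e^{b+gB+ig(y)}.
\]
By the first formula $g$ is a Hodge isometry and $(b+gB-B',\sigma_{X'})=0$.
Hence $gB$ is a lift of $\alpha'$, that is, $g^*\alpha'=\alpha$.
By the second, $g$ respects the positive cones. Now apply Theorem \ref{Torelli}.
\end{proof}

A \emph{marking} of $(X,\alpha)$ is a lift $B$ of $\alpha$ together with an oriented
Hodge isometry $\varphi:\tH(X,B)\to H$.

\begin{theorem}\label{twisted}
Every $(X,\alpha)\in\FM^d(S)$ has a marking, and $(X,\alpha)\mapsto[\varphi(v_0)]$ is a
well-defined bijection $\FM^d(S)\to\Gamma_S^+\backslash I^d(N)$.
\end{theorem}

\begin{proof}
If $\varphi$ is the isometry of Theorem \ref{twquoted} (1), then $\varphi$ or
$\delta\circ\varphi$ is a marking. The map takes values in
$\Gamma_S^+\backslash I^d(N)$ by Lemma \ref{order}.
By \eqref{Gamma}, two marked partners give the same orbit exactly when there is an
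isometry $\psi$ as in Lemma \ref{pointed}. So the map is well-defined and injective.

Represent a given orbit by a vector $l$ of positive rank (Lemma \ref{rank}).
Theorem \ref{twquoted} gives a partner $(M,\alpha)$ and a Hodge isometry
$\varphi:\tH(M,B)\to H$ with $\varphi(v_0)=l$.
If $\varphi$ is not oriented, replace $(\alpha,B,\varphi)$ by
$(-\alpha,-B,\varphi\circ\delta)$. We still have a partner, since derived duals give
\[
D^b(M,-\alpha)\simeq D^b(M,\alpha)^{\rm op}\simeq D^b(S)^{\rm op}\simeq D^b(S).
\]
Its twisting has order $\dv(l)=d$ by Lemma \ref{order}, and it is mapped to $[l]$.
\end{proof}

Let $\nu_0$ be the inverse of this bijection. For $d=1$ it is $\mu_0^{-1}$.
It remains to pass to the quotients introduced in \cite{Ma1}.

\begin{definition}
The quotient $\pi:\FM^d(S)\to\mathcal{FM}^d(S)$ identifies $(X,\alpha)$ with
$(X',\alpha')$ when some Hodge isometry $T(X)\to T(X')$ pulls $\alpha'$ back to $\alpha$.
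Let $I^d(A_N)$ be the set of $x\in A_N$ of order $d$ with $(x,x)=0$ in $\Q/2\Z$, and let
\[
p:\Gamma_S^+\backslash I^d(N)\longrightarrow r(\Gamma_S^+)\backslash I^d(A_N)
\]
be induced by $l\mapsto[l/d]$.
\end{definition}

Here we use a theorem of Nikulin (\cite{Ni}, Theorem 1.14.2): if $L$ is an even indefinite
lattice and $A_L$ is generated by at most ${\rm rk}\,L-2$ elements, then $r$ maps $O(L)$ onto
the isometry group of the discriminant form. It applies to $N$, since $A_N=A_{NS(S)}$.
Moreover $-\delta\in\Gamma_S$ is not oriented and acts trivially on $A_N$. Therefore
\begin{equation}\label{rGamma}
r(\Gamma_S^+)=r(\Gamma_S)=\{\,\lambda^{-1}r(g)\lambda\mid g\text{ is a Hodge isometry of }T\,\}.
\end{equation}

\begin{theorem}\label{main2}
There is a bijection $\xi_0:r(\Gamma_S^+)\backslash I^d(A_N)\to\mathcal{FM}^d(S)$ with
$\xi_0\circ p=\pi\circ\nu_0$.
\end{theorem}

\begin{proof}
The map $\pi\circ\nu_0$ is surjective. We show that $p$ is surjective and has the same fibres.

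Represent $x\in I^d(A_N)$ by $b\in NS(S)^\vee$. As $(b,b)\in2\Z$, the isotropic vector
$e^b$ lies in $N^\vee$ and also represents $x$. It has rank one, so $(e^b,N)=\Z$ and
$\Q e^b\cap N=\Z\, de^b$. Thus $de^b\in I^d(N)$, and $p$ is surjective.

Now let $(B,\varphi)$ be a marking of $(X,\alpha)\in\FM^d(S)$, and put $l=\varphi(v_0)$,
$x=[l/d]$. The map $j=\varphi\circ e^B$ is a Hodge isometry $T(X)_\Q\to T_\Q$.
For $\tau\in T(X)_\Q$ and $u\in\Q$, the vector
\[
j(\tau)-ul=\varphi\bigl(0,\tau,(B,\tau)-u\bigr)
\]
lies in $H$ if and only if $\tau\in T(X)$ and $u\equiv\alpha(\tau)$ modulo $\Z$.
Hence, by \eqref{glue}, $j\times\id$ maps the graph of $\alpha:T(X)\to\Q/\Z$ onto
\[
G_x=\{\,(t,k/d)\in T^\vee\times\Q/\Z \mid k\in\Z,\ [t]=-k\lambda(x)\,\}.
\]
So two marked partners, with classes $x$ and $x'$, have the same image under $\pi$ if and
only if $(g\times\id)G_x=G_{x'}$ for some Hodge isometry $g$ of $T_\Q$.
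Taking $k=0$ and $k=1$, we see that this equality implies $g(T)=T$ and
$r(g)\lambda(x)=\lambda(x')$. Conversely, these two conditions imply the equality.
By \eqref{rGamma}, such a $g$ exists exactly when $x'\in r(\Gamma_S^+)x$.
\end{proof}

\section{Remarks on the derived Torelli theorem}\label{sec:rem}

First, the derived Torelli theorem follows from Theorem \ref{main1}.
Let $X$ be any $K3$ surface with a Hodge isometry $\varphi:\tH(X)\to H$, and put
$l=\varphi(v_0)$. By \eqref{H2}, both $X$ and the partner $\mu_0^{-1}[l]$ have second
cohomology $(l^\perp\cap H)/\Z l$. So they are isomorphic, and $D^b(X)\simeq D^b(S)$.
Unwound, this is Orlov's proof.

Secondly, moduli spaces were used only for the surjectivity in Theorems \ref{main1} and
\ref{twisted}. Suppose that one takes for granted instead, as in \cite{Ma1}, the
surjectivity of the period map (\cite{To}) and the derived Torelli theorem.
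The latter says that a $K3$ surface (\cite{Or}), or a twisted $K3$ surface
(\cite{HS2}, Theorem 0.1), is a partner of $S$ as soon as it has a marking.
Then surjectivity follows from the next proposition, again without overlattices.
For $d=1$ it is Ma's construction. For $d>1$ compare \cite{Hu3}, Section 2.

\begin{proposition}
For every $l\in I^d(N)$ there is a twisted $K3$ surface with a marking $(B,\varphi)$ such
that $\varphi(v_0)=l$. If $d=1$, one can take $B=0$.
\end{proposition}

\begin{proof}
Choose $m\in H$ with $(m,l)=-1$, taking $m\in N$ if $d=1$.
Adding $\frac12(m,m)l$ to $m$ makes it isotropic.
Then $\Lambda=\langle m,l\rangle^\perp\cap H$ is even unimodular of signature $(3,19)$,
so it is the $K3$ lattice. In the coordinates $(a,b,c)=am+b+cl$, $b\in\Lambda$, the form on
$H$ is the Mukai pairing and $l=v_0$.
The period of $S$ is orthogonal to $l$, so it has the form $(0,\sigma,c)$ with
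$(\sigma,\sigma)=0$ and $(\sigma,\bar\sigma)>0$.
By the surjectivity of the period map, $(\Lambda,\sigma)=(H^2(X,\Z),\sigma_X)$ for a complex
analytic $K3$ surface $X$.

Choose $n\in N_\Q$ with $(n,l)=-1$, taking $n=m$ if $d=1$, and write $n=(1,B,\ast)$.
Since $n$ is orthogonal to the period, $c=(B,\sigma)$. Thus $H=\tH(X,B)$.
As $N_\Q=e^B\tN(X)_\Q$ has two positive directions, $NS(X)$ has one, so $X$ is projective.
If the identification $\tH(X,B)=H$ is not oriented, precompose it with $\delta$ and
replace $B$ by $-B$.
\end{proof}

\end{document}
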